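\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{notation}{Notation}
\newtheorem*{note}{Note}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Var}{Var}
\newcommand{\eps}{\varepsilon}

\title{Clique Immersions, Minimum Degree and Chromatic Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every graph with no strong immersion of $K_t$ has chromatic number at most $(7/5+o(1))t$. Lescure and Meyniel conjectured the bound $t-1$, and the best previous bound, even for weak immersions, was $3.54t+4$. The main step is to show that minimum degree $(9/5+o(1))t$ forces a strong immersion of $K_t$.
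\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple; multigraphs may have parallel edges. A graph or multigraph $G$ \emph{immerses} $H$ if the vertices of $H$ can be mapped to distinct vertices of $G$, the \emph{terminals}, and the edges of $H$ to edge-disjoint paths between the corresponding terminals. The immersion is \emph{strong} if no terminal is an internal vertex of one of the paths.

Much of the theory of immersions is modelled on that of minors, with edge-connectivity in place of vertex-connectivity. The splitter theorems of DeVos and Malekian \cite{DM} are an example, and were intended in part as a step towards understanding graphs with no $K_5$-immersion. For general $t$, the central question about graphs with no $K_t$-immersion is the following counterpart of Hadwiger's conjecture.

\begin{conjecture}[Lescure, Meyniel \cite{LM}]\label{conj}
Every graph with no strong $K_t$-immersion is $(t-1)$-colourable.
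\end{conjecture}

Abu-Khzam and Langston \cite{AL} independently made the weaker conjecture in which the word ``strong'' is omitted. Their version holds for $t\le7$ \cite{LM,DKMO}, and it holds asymptotically for graphs excluding a fixed complete bipartite subgraph \cite{LWY}. For graphs with independence number two it was proved by Dahlke \cite{Dahlke}, and Deng and Wu \cite{DW} then obtained the strong version for these graphs.

For general graphs, progress has come through minimum degree. DeVos, Dvo\v r\'ak, Fox, McDonald, Mohar and Scheide \cite{DDFMMS} showed that minimum degree $200t$ forces a $K_t$-immersion. As far as we know, the best bounds in the literature are the next two.

\begin{theorem}[Dvo\v r\'ak, Yepremyan \cite{DY}]\label{DY}
Every graph with minimum degree at least $11t+7$ strongly immerses $K_t$.
\end{theorem}

\begin{theorem}[Gauthier, Le, Wollan \cite{GLW}]
Every graph with minimum degree at least $7t+7$ immerses $K_t$, and so does every graph with chromatic number at least $3.54t+4$.
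\end{theorem}

We prove two theorems, both for strong immersions. In each, $o(1)$ tends to zero as $t\to\infty$.

\begin{theorem}\label{degree}
Every graph with minimum degree at least $(9/5+o(1))t$ strongly immerses $K_t$.
\end{theorem}

\begin{theorem}\label{colour}
Every graph with no strong $K_t$-immersion has chromatic number at most $(7/5+o(1))t$.
\end{theorem}

This does not settle Conjecture~\ref{conj}, which predicts the coefficient $1$ in place of $7/5$. Theorem~\ref{degree} does, however, go beyond anything that a bound on the number of edges can give. Indeed, $K_{t-2,n}$ has no $K_t$-immersion, and its average degree tends to $2t-4$ as $n$ grows.

Theorem~\ref{colour} has the following consequence. Earlier bounds had $2.25\alpha$ \cite{BQSZ}, and recently $2\alpha$ \cite{Bus}, as the leading term of the denominator, with the additional property that all the paths have odd length.

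\begin{cor}\label{alpha}
Every $n$-vertex graph with independence number $\alpha$ strongly immerses a complete graph on at least $(1-o(1))\,n/(1.4\alpha)$ vertices, as $n/\alpha\to\infty$.
\end{cor}

To prove Theorem~\ref{degree} we first reduce to a graph on $O(t)$ vertices in which the rest of the graph is represented by one contracted vertex. This uses sublinear expansion, introduced by Koml\'os and Szemer\'edi \cite{KS} and applied to immersions in \cite{LWY}. It also uses the uncrossing argument of Gomory and Hu \cite{GH}, applied to immersions in \cite{DMMS}. We then find a set $Q$ such that few edges leave $Q$, while every edge-cut dividing $Q$ into two large parts is large. Here it is essential that edges outside $Q$ are counted in these cuts. The terminals are chosen at random from $Q$ and joined by flows. Finally, the flows are turned into paths by the nibble method, in the spirit of Haxell and R\"odl \cite{HR}.

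Section~\ref{secdeg} collects our tools and proves Theorem~\ref{degree}. Section~\ref{seccol} deduces Theorem~\ref{colour} and Corollary~\ref{alpha} by a Kempe chain argument of the kind used in \cite{AL,GLW}.

\section{Graphs of large minimum degree}\label{secdeg}

For a vertex set $X$, let $\delta(X)$ be the set of edges with exactly one end in $X$, let $d(X)=|\delta(X)|$, and let $\vol(X)=\sum_{v\in X}\deg(v)$. For disjoint sets $X,Y$, let $e(X,Y)$ be the number of edges between them. We use the standard inequalities
\begin{equation}\label{sub}
d(X\cap Y)+d(X\cup Y)\le d(X)+d(Y),\qquad
d(X\setminus Y)+d(Y\setminus X)\le d(X)+d(Y).
\end{equation}

A \emph{flow} $f$ gives each edge $e$ a direction and a value $|f(e)|\ge0$. The net flow out of a vertex $v$ is $\dv f(v)$. Flows are added as signed quantities. The first of our tools is a form of the max-flow min-cut theorem.

\begin{theorem}[Gale \cite{Gale}]\label{gale}
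Let a multigraph have nonnegative edge capacities, and let $g$ be a real function on its vertices with sum zero. Suppose that, for every vertex set $X$, the capacity of $\delta(X)$ is at least $|\sum_{v\in X}g(v)|$. Then there is a flow $f$ within the capacities with $\dv f=g$.
\end{theorem}

\begin{theorem}[Kahn \cite{Kahn}]\label{kahn}
For all $r$ and $\eta>0$ there is $\zeta>0$ with the following property. Let the edges of a hypergraph have size at most $r$ and carry nonnegative weights. Suppose that the edges containing any one vertex have total weight at most $1$, and those containing any two distinct vertices have total weight less than $\zeta$. Then there is a matching whose size is at least $1-\eta$ times the total weight.
\end{theorem}

We also need Cheeger's inequality. For a finite reversible Markov chain $P$ with stationary distribution $\pi$, put
\[
\mathcal E(f)=\frac12\sum_{u,v}\pi(u)P(u,v)(f(u)-f(v))^2,\qquad
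\Phi(S)=\frac1{\pi(S)}\sum_{u\in S,\,v\notin S}\pi(u)P(u,v).
\]

\begin{theorem}[see \cite{GMT}]\label{cheeger}
If $f\ge0$ and $\Phi(S)\ge\phi$ for every nonempty subset $S$ of the support of $f$, then $\mathcal E(f)\ge\frac12\phi^2\,\mathbb E_\pi f^2$. If $\Phi(S)\ge\phi$ whenever $0<\pi(S)\le\frac12$, then $\mathcal E(f)\ge\frac12\phi^2\Var_\pi f$ for every $f$.
\end{theorem}

When $P(v,v)\ge\frac12$ for all $v$, the eigenvalues of $P$ lie in $[0,1]$, so $\Var_\pi(Pf)\le\Var_\pi f-\mathcal E(f)$.

We prove Theorem~\ref{degree} in the following equivalent form.

\begin{theorem}\label{main}
Let $0<\eps<1$ and let $t$ be a sufficiently large integer. Every graph with minimum degree at least $1.8t$ strongly immerses a complete graph on at least $(1-\eps)t$ vertices.
\end{theorem}

\subsection{From flows to paths}

It will be enough to join almost all pairs of terminals. This is a simple case of results on dense graphs such as those in \cite{GLW}.

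\begin{lemma}\label{clean}
Let $r$ be a positive integer. A graph with $n>6r$ vertices and at most $r^2$ nonadjacent pairs strongly immerses $K_{n-6r}$.
\end{lemma}

\begin{proof}
Delete $2r$ vertices, including all those with at least $r$ non-neighbours. Set aside $4r$ further vertices, and take the rest as terminals. Join the nonadjacent pairs of terminals, one pair at a time, by paths of length two through the vertices set aside. At each end of a pair, fewer than $r$ of these vertices are non-neighbours, and fewer than $r$ are joined to that end by an edge already used. So a path is always available.
\end{proof}

\begin{definition}
Let $T$ be a set of vertices in a multigraph. A \emph{scheme} for $T$ consists of a flow $f_p$ for each nonadjacent pair $p=\{w,x\}\subseteq T$, which vanishes on the edges meeting $T\setminus p$. The \emph{load} of an edge $e$ is $\sum_p|f_p(e)|$. The \emph{error} of $f_p$ is $\|\dv f_p-\mathbf 1_w+\mathbf 1_x\|_1$, where the order of $w,x$ is fixed in advance. The error of the scheme is the sum of these errors. The scheme is \emph{$C$-spread} if $|f_p(e)|\le C/t$ when $e$ meets $p$, and $|f_p(e)|\le C/t^2$ otherwise.
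\end{definition}

\begin{lemma}\label{round}
Fix $C,\xi>0$ and let $t$ be sufficiently large. Let $H$ be a multigraph with at most $Ct$ vertices and at most $Ct^2$ edges. Suppose that a set $T$ of at most $2t$ vertices has a $C$-spread scheme with loads at most $1+\xi$ and error at most $\xi t^2$. Then $H$ strongly immerses a complete graph on at least $|T|-13\sqrt\xi\,t$ vertices.
\end{lemma}

\begin{proof}
For each $p=\{w,x\}$, cancel the directed cycles of $f_p$, decompose it into paths, and keep only the paths from $w$ to $x$. Their total value is at least $1$ minus the error of $f_p$. Divide by $1+\xi$, and scale down further if the value exceeds $1$. Each $f_p$ is now an acyclic flow from $w$ to $x$ of value at most $1$, and all loads are at most $1$. The values fall short of $1$ by at most $3\xi t^2$ in total.

Let $f_p(v)$ be the amount of $f_p$ passing through $v$. Give a directed path $P$ from $w$ to $x$ the weight
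\[
\prod_{e\in E(P)}|f_p(e)|\Big/\prod_{v\text{ internal to }P}f_p(v).
\]
Up to normalization, this is the law of a walk from $w$ that picks each outgoing edge with probability proportional to its flow. It is also the law of the analogous backward walk from $x$. The paths through an edge $e$ have total weight $|f_p(e)|$.

Call an edge \emph{inner} if it misses $T$, and let $\ell$ be large in terms of $C$ and $\xi$. Discard the paths with more than $\ell$ inner edges. As the inner edges carry at most $C^2$ units of $f_p$ in total, these paths have weight at most $C^2/\ell$. Also discard the paths having an internal vertex $v$ with $f_p(v)<1/(\ell t)$. These have weight at most $C/\ell$.

Form a weighted hypergraph whose vertices are the pairs $p$ and the edges of $H$, with a hyperedge $\{p\}\cup E(P)$ for each remaining path. Each vertex has weight at most $1$. We claim that any two vertices have common weight at most $C\ell/t$. This is clear for two pairs, and for a pair and an edge. Two edges meeting $T$ can lie on a common path only as its first and last edges. They then determine $p$, so their common weight is at most $C/t$.

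It remains to consider an edge $e$ and an inner edge $e'$. For fixed $p$, acyclicity implies that they occur in the same order on every path. A walk through $e$, continued forwards or backwards as appropriate, reaches the nearer end $v$ of $e'$ at most once. If $f_p(v)\ge1/(\ell t)$, it then takes $e'$ with probability at most $C\ell/t$. So the remaining paths for $p$ that contain both edges have weight at most $|f_p(e)|C\ell/t$. Summing over $p$ proves the claim.

By Theorem~\ref{kahn}, all but $4\xi t^2$ of the nonadjacent pairs of $T$ can be joined by edge-disjoint paths whose interiors avoid $T$. Add the edges within $T$ and apply Lemma~\ref{clean}.
\end{proof}

We will apply this lemma to multigraphs obtained from a graph $G$ as follows. Take a set $Z\subseteq V(G)$ and some edge-disjoint paths with both ends in $Z$. Cut the paths at every vertex of $Z$, and for each resulting piece of length at least two, add to $G[Z]$ an edge joining its ends. We call the result a \emph{frame} on $Z$. It has at most $\vol(Z)$ edges, and every strong immersion in it gives one in $G$.

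\subsection{Clusters}

\begin{note}
For the remainder of Section~\ref{secdeg}, $G$ is a counterexample to Theorem~\ref{main}. In particular, it has no strong $K_t$-immersion.
\end{note}

The degree condition gives, for every vertex set $Y$,
\begin{equation}\label{small}
d(Y)\ge|Y|(1.8t-|Y|)\qquad\text{and}\qquad d(Y)\ge\Big(1-\frac{|Y|}{1.8t}\Big)\vol(Y).
\end{equation}

\begin{notation}
Choose $a>0$ sufficiently small in terms of $\eps$, with $1/a$ an integer, and put
\[
N=a^{-2},\qquad K=2a^{-3},\qquad \gamma=a/K.
\]
Choose $0<b\le\gamma a$ so small that $by^{0.9}>\gamma ay^\gamma$ implies $ay^\gamma\ge4K$. Next choose $L$ sufficiently large, and finally let $t$ be large in terms of all these. Constants in $O(\cdot)$ are absolute, while those in $O_*(\cdot)$ may depend on $a,b,L$. Write $\nu(X)=\vol(X)/t^2$, and define
\[
B(y)=\begin{cases}(a+b)y&\text{if }0\le y\le1,\\ ay^\gamma+by^{0.9}&\text{if }y\ge1.\end{cases}
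\]
This function is increasing, concave, unbounded and $2a$-Lipschitz. We write $B'$ for its right derivative.
\end{notation}

\begin{definition}
A nonempty set $X\subseteq V(G)$ is \emph{loose} if $d(X)\le B(\nu(X))t^2$. A \emph{cluster} is a minimal loose set. A vertex of a cluster $X$ is \emph{typical} if it has degree at most $100t$ and at least $t$ neighbours in $X$.
\end{definition}

Every loose set contains a cluster, and $V(G)$ is loose.

\begin{lemma}\label{cluster}
Let $X$ be a cluster, let $Y\subseteq X$, and put $y=\nu(Y)$ and $e=e(Y,X\setminus Y)$.
\begin{enumerate}
\item[(1)] We have $\vol(X)\le25t|X|$ and $d(X)\le50at|X|$. At least half the vertices of $X$ are typical; in particular $|X|>t$.
\item[(2)] If $|Y|<0.6t$, then $e\ge(1-3a)d(Y)/2$.
\item[(3)] If $y\le\nu(X)/2$, then $e\ge\frac a4\min(y,1)t^2$ and $e\ge\frac b{20}\min(y,y^{0.9})t^2$.
\item[(4)] If $y\le\nu(X)/2$, then $e\ge Kt^2$ or $e\ge(1-4\gamma)\,e(Y,V(G)\setminus X)$.
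\end{enumerate}
\end{lemma}

\begin{proof}
By Theorem~\ref{DY}, $G[X]$ has at most $12t|X|$ edges. Together with $d(X)\le2a\vol(X)$, this gives the two inequalities in (1). At most $|X|/4$ vertices of $X$ have degree above $100t$, and at most $d(X)/(0.8t)\le|X|/4$ have fewer than $t$ neighbours in $X$. This proves (1).

For the other parts we may assume that $\emptyset\ne Y\ne X$. Put $x=\nu(X)$. Since $X\setminus Y$ is not loose,
\begin{equation}\label{twoe}
2e=d(Y)+d(X\setminus Y)-d(X)\ge d(Y)-\big(B(x)-B(x-y)\big)t^2.
\end{equation}
If $|Y|<0.6t$, then $d(Y)\ge\frac23yt^2$ by \eqref{small}, and the term subtracted in \eqref{twoe} is at most $2ayt^2$. This proves (2).

Now let $y\le x/2$. By \eqref{small}, a set $Z$ with $\nu(Z)\le2$ has $d(Z)\ge\vol(Z)/3$, so $x>2$. By concavity, the term subtracted in \eqref{twoe} is therefore at most $yB'(\max(y,1))t^2$.

If $y\le1$, then $d(Y)\ge\frac23yt^2$ and $B'(1)\le2\gamma a$, so
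\begin{equation}\label{half}
2e\ge(1-2\gamma)d(Y),
\end{equation}
and (3) follows. If $y>1$, then $d(Y)>B(y)t^2$, so
\[
2e\ge\big(B(y)-yB'(y)\big)t^2=\big((1-\gamma)ay^\gamma+0.1by^{0.9}\big)t^2.
\]
This gives (3). It also gives $e\ge Kt^2$ unless $by^{0.9}\le\gamma ay^\gamma$, in which case $yB'(y)\le2\gamma B(y)$ and \eqref{half} holds again. As $d(Y)=e+e(Y,V(G)\setminus X)$, inequality \eqref{half} implies the second alternative in (4).
\end{proof}

Part (4) and Theorem~\ref{gale} show that flow passes through a cluster almost as freely as through a single vertex.

\begin{cor}\label{through}
Let $X$ be a cluster. Suppose that at most $Kt^2$ edges of $\delta(X)$ carry flow, each of value at most $\kappa$, and that the net flow into $X$ is zero. Then the flow can be extended to the edges of $G[X]$, with values at most $\kappa/(1-4\gamma)$, so that it is conserved at every vertex of $X$.
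\end{cor}

\subsection{Large clusters and linked clusters}

This subsection rules out two situations in which there is ample room for the paths.

\begin{lemma}\label{bounded}
Every cluster $X$ satisfies $\nu(X)\le L$.
\end{lemma}

\begin{proof}
Suppose that $x=\nu(X)>L$. In this proof, $c$ and $C$ denote positive constants that depend only on $b$ and may change from line to line. By Lemma~\ref{cluster}(2), each $v\in X$ has at least $\deg(v)/3\ge0.6t$ neighbours in $X$. Let $\mu_v$ be the uniform distribution on them.

A \emph{lazy step} from $v$ moves along each edge of $G[X]$ at $v$ with probability $1/(2\deg(v))$, and otherwise stays at $v$. This chain is reversible with $\pi(v)=\deg(v)/\vol(X)$, and $\Phi(S)=e(S,X\setminus S)/(2\vol(S))$. We estimate its mixing by the truncation argument of \cite{GMT}. Start from some $\mu_v$, let $\varphi_n$ be the density with respect to $\pi$ after $n$ lazy steps, and put $V_n=\Var_\pi\varphi_n$ and $u_n=V_n/x$. Since $\varphi_0\le x$, we have $u_n\le u_0\le1$.

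Suppose that $u_n>0$. A set $S$ with $0<\pi(S)\le\min(1/2,4/V_n)$ has $\nu(S)\le4/u_n$, so $\Phi(S)\ge cu_n^{0.1}$ by Lemma~\ref{cluster}(3). If $V_n\le8$, Theorem~\ref{cheeger} gives $\mathcal E(\varphi_n)\ge cu_n^{0.2}V_n$. If $V_n>8$, consider $\psi=\max(\varphi_n-V_n/4,0)$. Its support has measure at most $4/V_n$, and $\mathbb E_\pi\psi^2\ge V_n/2$. As $\mathcal E(\varphi_n)\ge\mathcal E(\psi)$, the same bound follows. Thus $u_{n+1}\le u_n(1-cu_n^{0.2})$. So $u_n^{-0.2}$ grows by at least a constant at each step, and
\begin{equation}\label{decay}
u_n\le C(n+1)^{-5}.
\end{equation}

Choose typical vertices $w_1,\dots,w_t$ of $X$ independently and uniformly. For each $i$, independently choose a uniformly random injection $j\mapsto y_{ij}$ from the other indices to the neighbours of $w_i$ in $X$. Let $W_{ij}$ be the walk that goes from $w_i$ to $y_{ij}$, then to a vertex drawn from $\mu_{y_{ij}}$, and then takes $\ell=\lceil x^{1/4}\rceil$ lazy steps. Given $y_{ij}$, the law of its last vertex is within total variation distance $\sqrt{xu_\ell}\le Cx^{-1/8}$ of $\pi$. Given all the $w_i$ and $y_{ij}$, we may therefore couple $W_{ij}$ and $W_{ji}$ so that they end at the same vertex with probability at least $1-Cx^{-1/8}$. We do so independently for different pairs $\{i,j\}$.

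Call $\{i,j\}$ \emph{spoiled} if its two walks end at different vertices, or $W_{ij}$ meets some $w_k$ with $k\ne i$, or $W_{ji}$ meets some $w_k$ with $k\ne j$, or one of them shares an edge with a walk of another pair.

There are at least $\vol(X)/(50t)$ typical vertices, and $W_{ij}$ is independent of $w_k$ for $k\ne i$. So $W_{ij}$ meets such a vertex with probability at most $C\ell/x$. Moreover, the law of $w_i$ is at most $C\pi$. Each of the first two steps multiplies this bound by at most $3$, and lazy steps preserve it. Hence each step of a walk uses any given edge with probability at most $C/\vol(X)$. If $k\ne i$ and $\{k,l\}\ne\{i,j\}$, then $W_{kl}$ and $W_{ij}$ are independent. So $W_{ij}$ shares an edge with one of these walks with probability at most $Ct^2\ell^2/\vol(X)\le Cx^{-1/2}$.

It remains to compare $W_{ij}$ with $W_{ik}$, where $k\ne j$. Condition on $w_i$. Let $\alpha(e)$ be the probability that the first step of $W_{ij}$ uses $e$, and let $\beta(e)$ be the expected number of later steps that use $e$. Then $\|\alpha\|_2\le t^{-1/2}$. The second step uses each edge with probability at most $C/t^2$, so it contributes at most $C/t$ to $\|\beta\|_2$. Given $y_{ij}$, the $(n+1)$st lazy step uses $uv$ with probability $(\varphi_n(u)+\varphi_n(v))/(2\vol(X))$. The squares of these numbers sum to at most $(1+V_n)/\vol(X)=(x^{-1}+u_n)/t^2$. By \eqref{decay},
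\[
\|\beta\|_2\le\frac Ct+\frac1t\sum_{n<\ell}\sqrt{x^{-1}+u_n}\le\frac Ct.
\]
The walks $W_{ij}$ and $W_{ik}$ are distributed as two independent walks conditioned to have different first edges, an event of probability at least $1/2$. So they share an edge with probability at most $2(2\|\alpha\|_2\|\beta\|_2+\|\beta\|_2^2)\le Ct^{-3/2}$. There are fewer than $t$ choices for $k$.

It follows that some outcome has at most $C(L^{-1/8}+t^{-1/2})t^2$ spoiled pairs. The walks of the unspoiled pairs contain edge-disjoint paths between the corresponding $w_i$, with no $w_k$ in their interiors. Also, an index in an unspoiled pair shares its vertex with no other index. Lemma~\ref{clean}, applied to the graph of unspoiled pairs, now contradicts the choice of $G$.
\end{proof}

\begin{lemma}\label{linked}
Let $X_0,\dots,X_N$ be disjoint clusters. Then there is a set $Z$ with $d(Z)<Kt^2/2$ that is disjoint from $X_0$ and contains some $X_i$.
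\end{lemma}

\begin{proof}
Suppose not. Since $K/2=N/a$, the max-flow min-cut theorem gives a family of edge-disjoint paths containing $t^2/a$ paths from $X_i$ to $X_0$ for each $i\ge1$. Stop each path when it first reaches $X_0$. Let $H$ be the resulting frame on $X_0\cup\dots\cup X_N$. By Lemma~\ref{bounded}, it has $O_*(t)$ vertices and $O_*(t^2)$ edges. Let $T$ consist of $t$ typical vertices, at most $\lceil t/N\rceil$ from each of $X_1,\dots,X_N$.

For $w\in T\cap X_i$, let $\mu_w$ be uniform on the neighbours of $w$ in $X_i$. Let $\rho_i$ be the distribution of the first vertex of a uniformly chosen path from $X_i$. Both distributions give each vertex $v$ mass at most $\deg(v)/t^2$. By Lemma~\ref{cluster}(3) and Theorem~\ref{gale}, there is a flow in $G[X_i]$ with divergence $\mu_w-\rho_i$ and values at most $4/(at^2)$.

Send a unit flow $g_w$ from $w$ to $X_0$ in three stages: along the edges at $w$ to $\mu_w$, then by this flow to $\rho_i$, and then evenly along the paths. For nonadjacent $w,x\in T$, extend $g_w-g_x$ through $X_0$ by Corollary~\ref{through}, with values $O(a/t^2)$.

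Apart from the first stages, the total load on any edge is at most
\[
t\lceil t/N\rceil\cdot\frac4{at^2}+O(a)=O(a).
\]
Delete this part of the flow from all edges meeting $T$, of which there are at most $100t^2$. Also delete the first-stage flow on edges with both ends in $T$, which amounts to $O(1/N)$ for each pair. The first stages now give each edge load at most $1$. We have obtained an $O_*(1)$-spread scheme with loads at most $1$ and error $O(a)t^2$. Lemma~\ref{round} contradicts the choice of $G$.
\end{proof}

\subsection{Small edge-cuts}

We next find a set of bounded volume whose complement behaves like a single vertex.

\begin{lemma}\label{piece}
There is a set $U\subseteq V(G)$ that contains a cluster and has $\nu(U)=O_*(1)$, such that either
\begin{itemize}
\item $U=V(G)$, or
\item $d(U)<Kt^2$, and there are at least $(1-4\gamma)d(U)$ edge-disjoint paths from $U$ to a cluster $X^*$ disjoint from $U$.
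\end{itemize}
\end{lemma}

\begin{proof}
Let $\mathcal X$ be a maximal family of disjoint clusters, and call a set \emph{tidy} if it splits no member of $\mathcal X$. Given $Z$ with $d(Z)<Kt^2$, form a tidy set $\widehat Z$ by moving each member of $\mathcal X$ to a side that holds at least half of its volume. Every edge added to the cut goes from a moved part to the outside of its cluster, and every cut edge inside a cluster is removed. So Lemma~\ref{cluster}(4) gives
\begin{equation}\label{tidy}
d(\widehat Z)\le d(Z)/(1-4\gamma).
\end{equation}

For distinct $X,X'\in\mathcal X$, let $\lambda(X,X')$ be the minimum of $d(Z)$ over tidy sets $Z$ containing $X$ and disjoint from $X'$. If no such value is below $Kt^2$, put $U=V(G)$. Otherwise, let $U$ be minimal among the tidy sets attaining a value below $Kt^2$, say the value $\lambda(X,X^*)$, where $X\subseteq U$. By \eqref{tidy}, every set containing $U$ and disjoint from $X^*$ has at least $(1-4\gamma)d(U)$ edges leaving it. Menger's theorem provides the required paths.

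We claim that $\lambda(X_1,X_2)\ge Kt^2$ for any distinct members $X_1,X_2\subseteq U$ of $\mathcal X$. If not, then $U\ne V(G)$; let $Z$ attain $\lambda(X_1,X_2)$. By symmetry we may assume that $Z\cap X^*=\emptyset$. Then $d(Z\cup U)\ge d(U)$, so $d(Z\cap U)\le d(Z)$ by \eqref{sub}. As $Z\cap U$ still separates $X_1$ from $X_2$, this contradicts the minimality of $U$.

By the claim, \eqref{tidy} and Lemma~\ref{linked}, at most $N$ members of $\mathcal X$ lie in $U$. Let $U'$ be what is left of $U$ when they are removed. Lemma~\ref{bounded} gives $d(U')\le(K+NL)t^2$. By the maximality of $\mathcal X$, the set $U'$ is not loose, so $B(\nu(U'))\le K+NL$. Since $B$ is increasing and unbounded, $\nu(U)\le\nu(U')+NL=O_*(1)$.
\end{proof}

\begin{notation}
Fix such a set $U$. Let $G_U$ be the multigraph obtained from $G$ by identifying $V(G)\setminus U$ to a vertex $z$ and deleting loops. If $U=V(G)$, then $z$ is a new isolated vertex. For subsets of $U$, the function $d$ is the same in $G$ and $G_U$.
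\end{notation}

The next lemma provides the set from which the terminals will be drawn.

\begin{lemma}\label{core}
There is a set $Q\subseteq U$ with the following properties.
\begin{enumerate}
\item[(Q1)] $|Q|\ge0.6t$ and $d(Q)\le0.6t^2+50at|Q|$.
\item[(Q2)] If $Y\subseteq Q$ and $|Y|<0.6t$, then $e(Y,Q\setminus Y)\ge(1-3a)d(Y)/2$.
\item[(Q3)] Every edge-cut of $G_U$ with at least $0.6t$ vertices of $Q$ on each side has size at least $0.6t^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work in $G_U$. Call $A\subseteq U$ a \emph{fragment} if $|A|\ge0.6t$ and $d(A)<0.6t^2$. If there is no fragment, then any cluster in $U$ will do. Indeed, Lemma~\ref{cluster} gives (Q1) and (Q2), and (Q3) follows by considering the side of the cut that avoids $z$. So assume that there is a fragment.

By \eqref{small}, every fragment has more than $1.2t$ vertices. If $A$ is a minimal fragment and $|Z\cap A|\le|A|/2$, it follows that $d(A\setminus Z)\ge d(A)$. By \eqref{sub},
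\begin{equation}\label{trim}
d(Z\setminus A)\le d(Z).
\end{equation}

Call $W\subseteq U$ \emph{closed} if $d(Z)\ge\min\{d(W\cap Z),d(W\setminus Z)\}$ for all $Z\subseteq V(G_U)$. The set $U$ is closed. Let $W$ be minimal among the closed sets that contain a fragment.

We claim that $W$ does not contain two disjoint fragments. Otherwise, it contains disjoint minimal fragments $A$ and $A'$. Since $W$ is closed, some minimum edge-cut separating them has a side $W'\subseteq W$, say with $A\subseteq W'$. Let $Z$ be arbitrary, and replace it by its complement if necessary so that $|Z\cap A'|\le|A'|/2$. By \eqref{trim},
\[
d(W')\le d\big((Z\cup W')\setminus A'\big)\le d(Z\cup W').
\]
Hence $d(Z\cap W')\le d(Z)$ by \eqref{sub}. So $W'$ is closed, contrary to the choice of $W$.

Let $Q$ be a fragment in $W$ with as few vertices as possible. Then (Q1) holds. If $Y\subseteq Q$ and $|Y|<0.6t$, then $d(Q\setminus Y)\ge d(Q)$, which gives (Q2).

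Suppose that $\delta(Z)$ violates (Q3). Since $W$ is closed, we may assume that $Z\subseteq W$. Then $Z$ is a fragment, so $|Z|\ge|Q|$, and therefore $|Z\setminus Q|\ge|Q\setminus Z|\ge0.6t$. By \eqref{sub}, one of $Z\setminus Q$ and $Q\setminus Z$ is a fragment. The first possibility contradicts the claim, and the second contradicts the choice of $Q$.
\end{proof}

\subsection{Proof of the main theorem}

Fix $Q$ as in Lemma~\ref{core}. Call a vertex of $Q$ \emph{rich} if it has at least $t$ neighbours in $Q$, and \emph{poor} otherwise. Let $gt$ be the number of rich vertices, and let $m$ be the number of nonadjacent pairs of rich vertices. The following count is the reason for the constants $1.8$ and $0.6$.

\begin{lemma}\label{count}
We have $g>1.1$ and $m\le(1+O(a))\cdot0.6(g-1)^2t^2$.
\end{lemma}

\begin{proof}
Let $\beta t$ be the number of poor vertices, and put $q=g+\beta$ and $\Delta=d(Q)/t^2$. Each poor vertex has more than $0.8t$ neighbours outside $Q$, so $\beta\le1.25\Delta$. With (Q1), this gives $\Delta\le0.6+O(a(1+g))$.

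The degree sum of $G[Q]$ is at least $(1.8q-\Delta)t^2$. Deleting the poor vertices reduces it by at most $2\beta t^2$, leaving at least $(1.8g-0.2\beta-\Delta)t^2\ge(1.8g-1.25\Delta)t^2$. Hence
\begin{equation}\label{quad}
0\le2m/t^2\le g^2-1.8g+0.75+O(a(1+g)).
\end{equation}

Suppose that $g\le1.1$, so that $\Delta\le0.6+O(a)$. If $q\le1$, then \eqref{small} gives $\Delta\ge q(1.8-q)\ge0.72$, which is impossible. If $g\le1<q$, count the edges leaving $Q$ at $(q-1)t$ poor vertices and at the remaining $t$ vertices. This gives $\Delta\ge0.8(q-1)+\max(1.8-q,0)\ge0.64$, which is also impossible. Finally, if $1<g\le1.1$, then $g^2-1.8g+0.75\le-0.02$, contrary to \eqref{quad}.

Thus $g>1.1$, and $1+g=O((g-1)^2)$. The bound on $m$ now follows from \eqref{quad} and the identity
\[
1.2(g-1)^2-(g^2-1.8g+0.75)=0.2(g-1.5)^2.\qedhere
\]
\end{proof}

Each rich vertex will become a terminal with probability $\theta=1/g$. Put $\sigma=1-\theta>1/11$. For $v\in V(G_U)$, let $s(v)=\sigma$ if $v$ is rich and $s(v)=1$ otherwise, so that $s(v)$ is the probability that $v$ is not a terminal. Extend $s$ additively to sets.

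For a rich vertex $w$, let $N_w$ be its set of neighbours in $Q$, and now let $\mu_w$ be the distribution on $N_w$ given by $\mu_w(v)=s(v)/s(N_w)$. Set
\[
\kappa=\frac1{(1-3a)\cdot0.6\,\sigma^2t^2}=O(t^{-2}).
\]
Since $\theta/\sigma=1/(g-1)$, Lemma~\ref{count} says that
\begin{equation}\label{budget}
\theta^2m\kappa\le1+O(a).
\end{equation}

\begin{lemma}\label{flows}
For any two rich vertices $w,x$, there is a flow $h_{wx}$ in $G_U$ with divergence $\mu_w-\mu_x$ whose value on each edge $uv$ is at most $\kappa s(u)s(v)$.
\end{lemma}

\begin{proof}
We check the condition of Theorem~\ref{gale} for these capacities. Consider a set $Z$, and put $Y=Z\cap Q$. By symmetry, assume that $|Y|\le|Q\setminus Y|$. If $|Y|\ge0.6t$, then $\delta(Z)$ has capacity at least $1$ by (Q3), which suffices.

Otherwise, let $|Y|=yt$ with $y<0.6$, and let $y't$ be the number of poor vertices in $Y$. By (Q2) and \eqref{small}, we have $e(Y,Q\setminus Y)\ge(1-3a)\cdot0.6yt^2$. By (Q2) applied to single vertices, each vertex of $Y$ has at least $(0.9(1-3a)-y)t\ge0.6(1-y)t$ neighbours in $Q\setminus Y$. As $s(v)=\sigma+\theta$ for poor $v$, the capacity of $\delta(Z)$ is at least
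\[
\kappa\sigma\sum_{v\in Y}s(v)\,e(\{v\},Q\setminus Y)\ge y+\frac{\theta y'(1-y)}\sigma.
\]
On the other hand, $s(N_w\cap Y)\le(\sigma y+\theta y')t$ and $s(N_w\setminus Y)\ge\sigma(1-y)t$. Therefore
\[
\mu_w(Z)\le\frac{\sigma y+\theta y'}{\sigma+\theta y'}\le y+\frac{\theta y'(1-y)}\sigma.
\]
The same bound holds for $\mu_x(Z)$, and hence for $|\mu_w(Z)-\mu_x(Z)|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put each rich vertex into $T$ independently with probability $\theta$. Let $\eta_v=0$ if $v\in T$, and let $\eta_v=1/s(v)$ otherwise. These variables are independent, are at most $11$, and have mean $1$. They equal $1$ at vertices that are not rich.

For nonadjacent $w,x\in T$, define a flow $f_{wx}$ in $G_U$ as follows. Multiply the value of $h_{wx}$ on each edge $uv$ by $\eta_u\eta_v$. Then send $\mu_w(v)\eta_v$ from $w$ to each $v\in N_w$, and send $\mu_x(v)\eta_v$ from each $v\in N_x$ to $x$. These flows form an $O(1)$-spread scheme, and each has value at most $\kappa$ on every edge missing $T$.

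We first bound the error. Let $h_{wx}(u,v)$ be the net amount that $h_{wx}$ sends from $u$ to $v$ on the edges between them. For $u\notin T$,
\[
\dv f_{wx}(u)=\eta_u\sum_{v\text{ rich}}h_{wx}(u,v)(\eta_v-1).
\]
For any fixed rich $w,x$, the sum on the right has $O_*(t)$ independent terms of mean zero. If $u\ne z$, each term is $O(t^{-2})$, so the sum has expected absolute value $O_*(t^{-3/2})$. If $u=z$, each term is $O_*(t^{-1})$, because (Q2) gives $\deg(v)\le3|Q|$ for $v\in Q$. The expected absolute value is then $O_*(t^{-1/2})$. The error at $w$ is $|\sum_v\mu_w(v)(\eta_v-1)|$, which has expectation $O(t^{-1/2})$, and likewise at $x$. Summing over the $O_*(t)$ vertices and the $O_*(t^2)$ pairs of rich vertices, we find that the scheme has expected error $O_*(t^{3/2})$.

For a rich vertex $w$, the expected number of its non-neighbours in $T$ is at most $t-\theta r_w\le|N_w|-\theta r_w=s(N_w)$, where $r_w$ is the number of its rich neighbours. Also $s(N_w)\ge t/11$. By the inequalities of Markov, Chebyshev and Chernoff, we may therefore fix $T$ so that
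\begin{itemize}
\item $|T|=t+o(t)$, and the scheme has error $o(t^2)$;
\item $T$ contains at most $\theta^2m+o(t^2)$ nonadjacent pairs; and
\item each rich vertex $w$ has at most $(1+o(1))s(N_w)$ non-neighbours in $T$.
\end{itemize}
An edge at $w\in T$ is used only by pairs containing $w$, each of which gives it value at most $1/s(N_w)$. So its load is at most $1+o(1)$. By \eqref{budget}, every other edge has load at most $1+O(a)$.

If $U=V(G)$, this is a scheme in $G$. Otherwise, we must remove $z$. Take the paths from Lemma~\ref{piece}, shortened so that their interiors avoid $U\cup X^*$, and let $H$ be the resulting frame on $U\cup X^*$. The first edges of these paths account for all but at most $4\gamma Kt^2=4at^2$ of the edges at $z$.

For each pair, delete its flow from the exceptional edges at $z$. This adds $O(a)$ to its error. Next reduce its values on the other edges at $z$ until the divergence at $z$ is zero, which at most doubles the error. Now send the flow on each of these edges along the corresponding path, and extend it through $X^*$ by Corollary~\ref{through}. The new values are at most $\kappa/(1-4\gamma)$, so by \eqref{budget} the loads are still at most $1+O(a)$.

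In either case, we have an $O(1)$-spread scheme for $T$, with loads at most $1+O(a)$ and error $O(a)t^2$, in a frame with $O_*(t)$ vertices and $O_*(t^2)$ edges. By Lemma~\ref{round}, $G$ strongly immerses a complete graph on $(1-O(\sqrt a))t\ge(1-\eps)t$ vertices. This contradiction completes the proof.
\end{proof}

Theorem~\ref{degree} follows by applying Theorem~\ref{main} with $\lceil t/(1-\eps)\rceil$ in place of $t$, for each $\eps>0$.

\section{Graphs of large chromatic number}\label{seccol}

A graph is \emph{critical} if deleting any vertex lowers its chromatic number. In such a graph, a vertex of small degree also yields a large immersion. For $\deg(v)=k$, the lemma below goes back to Abu-Khzam and Langston \cite{AL}. Kempe chains at a vertex of larger degree were used by Gauthier, Le and Wollan \cite{GLW}.

\begin{lemma}\label{kempe}
Let $G$ be a critical graph with chromatic number $k+1$, and let $v\in V(G)$. Then $G$ strongly immerses a complete graph on at least $2k-\deg(v)+1$ vertices.
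\end{lemma}

\begin{proof}
Colour $G-v$ with $k$ colours. Every colour appears on a neighbour of $v$. Let $S$ be the set of neighbours whose colour appears on no other neighbour of $v$. Then $|S|+2(k-|S|)\le\deg(v)$, so $|S|\ge2k-\deg(v)$.

Let $x,y\in S$ have distinct colours $i,j$. They are joined by a path in $G-v$ using only these two colours. Otherwise, we could exchange $i$ and $j$ on the component containing $x$ of the subgraph with these colours, and then give $v$ colour $i$. Paths for different pairs of colours are edge-disjoint, and none has an internal vertex in $S$. Together with the edges from $v$ to $S$, they form a strong immersion with terminal set $S\cup\{v\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{colour}]
Let $G$ have no strong $K_t$-immersion. By passing to a subgraph, we may assume that $G$ is critical, with chromatic number $k+1$. Theorem~\ref{degree} gives a vertex $v$ with $\deg(v)\le(9/5+o(1))t$. By Lemma~\ref{kempe}, we have $2k-\deg(v)+1\le t-1$. Hence
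\[
k+1\le\frac{\deg(v)+t}2\le\Big(\frac75+o(1)\Big)t.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{alpha}]
Such a graph has chromatic number at least $n/\alpha$, so Theorem~\ref{colour} applies.
\end{proof}

\end{document}
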